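# A Short Soundness Proof for System FR

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a short proof of the soundness theorem for System FR, the calculus that Hamza, Voirol and Kunčak introduced as a foundation for the Stainless verifier. The theorem says that a term accepted by the bidirectional type checker terminates with a value of its type. Its original proof is part of a Coq development of about 20,000 lines. Our proof rests on one lemma about types, whose induction has three cases. The lemma yields weakening, type substitution, the correctness of type unification, and the unfolding of strictly positive recursive types. Each typing rule then follows in a few lines. Three rules are unsound as displayed in the original paper. We give counterexamples and prove the theorem for the whole calculus with those rules repaired.

## 1 Introduction

A program verifier is useful only if the conditions it sends to a solver imply that the program is correct. This is hard to establish when types contain programs, quantify over all types, and recur through function arguments. System FR [9] has all three features. Its main theorem guarantees both safety and termination for the terms its type checker accepts.

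The proof in [9] interprets types as sets of values. The interpretation is defined by a lexicographic recursion whose second component orders terms by their results. The proof uses a substitution lemma and a lemma that moves quantifiers through strictly positive types. It must also justify the types that the checker computes for conditionals, pattern matches and local definitions.

We observe that these facts about types are instances of one statement. Evaluation is deterministic, so a value belongs to a type when it passes a list of *tests*. Each test asks that some computed value belong to a smaller type. The list is unchanged if a term inside the type is replaced by one with the same value. Passing all tests also commutes with intersection. A single induction therefore handles replacement and intersection together.

Our contributions are the following.

- We show that three rules displayed in [9] are unsound, so the theorem is false if they are read literally (Section 2). For two of them, the text of [9] already uses a sound form. The third needs one more premise.
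- We write the reducibility model of [9], unchanged, as a recursion on the size of types, and derive the properties we need from one transfer lemma (Sections 3 and 4, Appendix A).
- We prove soundness of all 44 rules, including the two that hide the indices of recursive types (Section 5). We take definitions from [9], but no lemmas.

## 2 Examples of Rules That Need Repair

The checker infers types, written $t\Uparrow\tau$, and checks them, written $t\Downarrow\tau$. The examples below concern the rules displayed in the arXiv version of [9]. We have not examined the Coq scripts and claim no error in them or in Stainless.

### 2.1 Functions with an Empty Domain

*(Check Pi)* derives $t\Downarrow\Pi x{:}\sigma.\,\tau$ from $x{:}\sigma\vdash t\,x\Downarrow\tau$. Let $A=\Pi x{:}(\mathsf{true}\equiv\mathsf{false}).\,\mathsf{Unit}$. Under the hypothesis $x:\mathsf{true}\equiv\mathsf{false}$, the verification condition of *(Infer Err)* is that same hypothesis. Hence $\mathsf{err}[A]\,x\Downarrow\mathsf{Unit}$ in this context, and $\mathsf{err}[A]\Downarrow A$ in the empty context. But $\mathsf{err}$ has no value.

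**Repair.** We add the premise $t\Downarrow\top$.

### 2.2 The Type of a Recursive Call

*(Infer Fix)* gives the recursion variable $y$ the type

$$T'=\mathsf{Unit}\to\forall m{:}\{m{:}\mathsf{Nat}\mid m<n\}.\ \tau[n\mapsto m].$$

Take $\tau=\top$ and the body $y\,()$. The body has a type by *(Infer App)*, so it checks against $\top$. Thus $\mathsf{fix}(y\Rightarrow y\,())$ receives the type $\forall n{:}\mathsf{Nat}.\top$, although it reduces to itself in two steps.

**Repair.** We use the type that appears in the worked examples of [9, Sections 5.2 and 5.6]:

$$T=\forall m{:}\{m{:}\mathsf{Nat}\mid m<n\}.\ \mathsf{Unit}\to\tau[n\mapsto m].$$

We also allow $T'$ whenever the erased body is a value.

### 2.3 Unfolding without an Index

Let $\mu=\forall n{:}\mathsf{Nat}.\,\mathsf{Rec}(n)(\alpha\Rightarrow\tau)$. When unfolding a term of type $\mu$, *(Infer Unfold Gen)* gives the contents the type $\mu$ again. For $\tau=\mathsf{Bool}$, the term $\mathsf{unfold}\ \mathsf{fold}(\mathsf{true})\ \mathsf{in}\ x\Rightarrow x$ then has type $\mu$. Its value is $\mathsf{true}$, which is not a fold.

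**Repair.** We give the contents the type $\tau[\alpha\mapsto\mu]$, as the discussion in [9, Section 5.5] intends.

## 3 Syntax and Evaluation

### 3.1 Erased Terms

Erased terms are built from the following forms:

- variables, and the *constants* $()$, $\mathsf{true}$, $\mathsf{false}$, $\mathsf{zero}$;
- the *constructors* $\mathsf{succ}(t)$, $\mathsf{left}(t)$, $\mathsf{right}(t)$, $\mathsf{fold}(t)$, $(t_1,t_2)$;
- the *abstractions* $\lambda x.t$ and $\Lambda t$;
- the *operations* $t_1\,t_2$, $t[\,]$, $\pi_1t$, $\pi_2t$, $\mathsf{size}(t)$;
- $\mathsf{err}$, $\mathsf{rec}(s,t_0,(n,y)\Rightarrow t_1)$ and $\mathsf{fix}(y\Rightarrow t)$;
- *branching terms* $E[t_1,t_2]$, with $E$ as in Figure 1.

| $E$, with scrutinee $s$ | Pattern $P_1$ | Pattern $P_2$ |
|---|---|---|
| $\mathsf{if}\ s\ \mathsf{then}\ \square_1\ \mathsf{else}\ \square_2$ | $\mathsf{true}$ | $\mathsf{false}$ |
| $\mathsf{match}(s,\square_1,x\Rightarrow\square_2)$ | $\mathsf{zero}$ | $\mathsf{succ}(x)$ |
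| $\mathsf{either\_match}(s,x\Rightarrow\square_1,x\Rightarrow\square_2)$ | $\mathsf{left}(x)$ | $\mathsf{right}(x)$ |
| $\mathsf{let}\ x=s\ \mathsf{in}\ \square_1$ | $x$ | |
| $\mathsf{unfold}\ s\ \mathsf{in}\ x\Rightarrow\square_1$ | $\mathsf{fold}(x)$ | |

*Figure 1. Branching forms. With one hole, $t_2$ is ignored. For a pattern without $x$, omit the binding of $x$ everywhere below.*

*Values* are variables, constants, abstractions, and constructors applied to values. (The list in [9] omits $\mathsf{left}$ and $\mathsf{right}$, but its semantics treats them as values.) We write $\bar k$ for the numeral of $k$. Bound variables are always chosen distinct and fresh.

### 3.2 Evaluation as a Partial Function

The term $\mathsf{size}(v)$ reduces to a numeral determined by $v$. The other reductions are as follows, where $r(s)=\mathsf{rec}(s,t_0,(n,y)\Rightarrow t_1)$:

$$
\begin{gathered}
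(\lambda x.t)\,v\hookrightarrow t[x\mapsto v],\qquad (\Lambda t)[\,]\hookrightarrow t,\qquad \pi_j(v_1,v_2)\hookrightarrow v_j,\\
E[t_1,t_2]\hookrightarrow t_j[x\mapsto a]\quad\text{if the scrutinee is the value }P_j[x\mapsto a],\\
r(\mathsf{zero})\hookrightarrow t_0,\qquad r(\mathsf{succ}(v))\hookrightarrow t_1[n\mapsto v,\ y\mapsto\lambda u.\,r(v)],\\
\mathsf{fix}(y\Rightarrow t)\hookrightarrow t[y\mapsto\lambda u.\,\mathsf{fix}(y\Rightarrow t)].
\end{gathered}
$$

Evaluation contexts $K$ enter scrutinees, the first argument of $\mathsf{rec}$, and the arguments of constructors and operations from left to right.

Values do not step, and every term has at most one step. If $t$ is not a value, then $K[t]$ is not a value and can step only inside $t$. The value reached by a term is therefore a partial function $\mathrm{val}$, and

$$\mathrm{val}(t)=\mathrm{val}(t')\ \text{ if }t\hookrightarrow t',\qquad \mathrm{val}(K[t])=\mathrm{val}(K[\mathrm{val}(t)]).\tag{1}$$

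Such equations mean that both sides are undefined, or both are defined and equal. An assertion $\mathrm{val}(t)\in C$ includes definedness.

An *environment* $\rho$ is a finite map from term variables to values and from type variables to *candidates*, which are arbitrary sets of values. An unassigned type variable is read as $\emptyset$. We write $\rho(t)$ for simultaneous substitution and put $\mathrm{val}_\rho(t)=\mathrm{val}(\rho(t))$. For a branching term with scrutinee $s$, (1) gives

$$\mathrm{val}_\rho(s)=P_j[x\mapsto a]\quad\Longrightarrow\quad \mathrm{val}_\rho(E[t_1,t_2])=\mathrm{val}_{\rho[x\mapsto a]}(t_j).\tag{2}$$

## 4 Types, Tests and Reducibility

### 4.1 Types and Their Operations

Types are given by

$$
\begin{aligned}
\tau,\sigma::={}&\alpha\mid\top\mid\mathsf{Unit}\mid\mathsf{Bool}\mid\mathsf{Nat}\mid s_1\equiv s_2\mid\{x{:}\sigma\mid b\}\mid\sigma+\tau\mid\Sigma x{:}\sigma.\tau\\
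&\mid\Pi x{:}\sigma.\tau\mid\forall x{:}\sigma.\tau\mid\forall\alpha.\tau\mid\mathsf{Rec}(s)(\alpha\Rightarrow\tau).
\end{aligned}
$$

We call $s_1,s_2,b,s$ *embedded terms*, and call $\sigma$ the *domain* of $\Pi x{:}\sigma.\tau$ or $\forall x{:}\sigma.\tau$. The *size* of a type counts its nodes and ignores embedded terms. We need three definitions from [9].

- The operation $\mathrm{base}_\alpha$ commutes with $\Sigma$ and $+$. It sends any other type to $\top$ if $\alpha$ occurs in it, and to itself otherwise. It never increases size.
- A variable $\alpha$ is *strictly positive* in $\tau$ if it occurs in no domain and, whenever it occurs in a subexpression $\mathsf{Rec}(s)(\beta\Rightarrow\sigma)$, the variable $\beta$ is strictly positive in $\sigma$.
- If $\tau_1$ and $\tau_2$ differ only in embedded terms, $\mathrm{unify}(E,\tau_1,\tau_2)$ is their common shape with $E[s_1,s_2]$ wherever they have $s_1$ and $s_2$. We write $\mathsf{Let}\ x=s\ \mathsf{in}\ \tau$ for $\mathrm{unify}(\mathsf{let}\ x=s\ \mathsf{in}\ \square_1,\tau,\tau)$.

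The table for $\mathrm{unify}$ in [9] has no clause for sums or polymorphic types. Allowing them only adds derivations.

### 4.2 Reducibility in an Environment

We define a set of values $[\![\tau]\!]\rho$. For a variable, $[\![\alpha]\!]\rho=\rho(\alpha)$. For the types in Figure 2, a value $v$ belongs to $[\![\tau]\!]\rho$ when it satisfies the guard and passes every test.

| Type | Guard on $v$ | Tests |
|---|---|---|
| $\top$, $\mathsf{Unit}$, $\mathsf{Bool}$, $\mathsf{Nat}$ | $v$ is any value, $()$, a boolean, a numeral, respectively | none |
| $s_1\equiv s_2$ | $v=()$ and $\mathrm{val}_\rho(s_1)=\mathrm{val}_\rho(s_2)$ | none |
| $\{x{:}\sigma\mid b\}$ | $\mathrm{val}_{\rho[x\mapsto v]}(b)=\mathsf{true}$ | $v\in[\![\sigma]\!]\rho$ |
| $\sigma_1+\sigma_2$ | $v=\mathsf{left}(a)$ or $v=\mathsf{right}(a)$ | $a\in[\![\sigma_1]\!]\rho$ or $a\in[\![\sigma_2]\!]\rho$, according to the tag |
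| $\Sigma x{:}\sigma_1.\sigma_2$ | $v=(a,b)$ | $a\in[\![\sigma_1]\!]\rho$ and $b\in[\![\sigma_2]\!]\rho[x\mapsto a]$ |
| $\Pi x{:}\sigma_0.\sigma$ | none | $\mathrm{val}(v\,a)\in[\![\sigma]\!]\rho[x\mapsto a]$ for each $a\in[\![\sigma_0]\!]\rho$ |
| $\forall x{:}\sigma_0.\sigma$ | none | $v\in[\![\sigma]\!]\rho[x\mapsto a]$ for each $a\in[\![\sigma_0]\!]\rho$ |
| $\forall\alpha.\sigma$ | none | $\mathrm{val}(v[\,])\in[\![\sigma]\!]\rho[\alpha\mapsto C]$ for each candidate $C$ |

*Figure 2. Reducibility as guards and tests.*

Finally, $[\![\mathsf{Rec}(s)(\alpha\Rightarrow\tau)]\!]\rho$ is $R_k$ if $\mathrm{val}_\rho(s)=\bar k$, and is empty if $s$ does not evaluate to a numeral. Here

$$R_0=\mathsf{fold}\big([\![\mathrm{base}_\alpha\tau]\!]\rho\big),\qquad R_{k+1}=\mathsf{fold}\big([\![\tau]\!]\rho[\alpha\mapsto R_k]\big),$$

with $\mathsf{fold}$ applied elementwise. This is a recursion on size, with an inner recursion on $k$.

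Let $\theta$ and $\gamma$ be the type part and the term part of $\rho$. Then $[\![\tau]\!]\rho$ is exactly the set $[\![\gamma(\tau)]\!]^\theta_{\mathsf v}$ of [9]. Indeed, our clauses are those of [9], rewritten using $\gamma(\tau)[x\mapsto a]=\gamma[x\mapsto a](\tau)$ and the function $\mathrm{val}$. In particular, for a value $v$,

$$[\![\tau[x\mapsto v]]\!]\rho=[\![\tau]\!]\rho[x\mapsto\rho(v)],\tag{3}$$

since both sides apply the same substitution to $\tau$.

### 4.3 The Transfer Lemma

A *variant* $\tau'$ of $\tau$ is obtained by making two kinds of replacement:

- each occurrence of an embedded term $s$ becomes a term $s'$, which may mention the variables bound above it;
- each free type variable $\alpha$ becomes a type $\alpha'$, which mentions no variable bound in $\tau$.

Below, $\delta$ ranges over assignments to some or all of the variables bound in $\tau$, and $\rho\delta$ is $\rho$ extended by $\delta$.

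**Lemma 4.1 (Transfer).** *Let $\tau'$ be a variant of $\tau$, let $\rho'$ be an environment, and let $(\rho_i)_{i\in I}$ be a nonempty family of environments. Say that $\alpha$ varies if it is free in $\tau$ and $\rho_i(\alpha)$ depends on $i$. Suppose that:*

- *(a) $\mathrm{val}_{\rho'\delta}(s')=\mathrm{val}_{\rho_i\delta}(s)$ for all embedded terms $s$, all $i$ and all $\delta$;*
- *(b) $[\![\alpha']\!]\rho'\delta=\bigcap_i\rho_i(\alpha)$ for all free $\alpha$ and all $\delta$;*
- *(c) every variable that varies is strictly positive in $\tau$.*

*Then $[\![\tau']\!]\rho'=\bigcap_i[\![\tau]\!]\rho_i$.*

The proof is in Appendix A. Condition (c) is vacuous for a single environment. We use three instances of the lemma.

**Corollary 4.2.**

- **(W)** *If $\rho$ and $\rho'$ agree on the free variables of $\tau$, then $[\![\tau]\!]\rho=[\![\tau]\!]\rho'$.*
- **(U)** *If the scrutinee of $E$ has value $P_j[x\mapsto a]$ in $\rho$, then $[\![\mathrm{unify}(E,\tau_1,\tau_2)]\!]\rho=[\![\tau_j]\!]\rho[x\mapsto a]$. In particular, $[\![\mathsf{Let}\ x=s\ \mathsf{in}\ \tau]\!]\rho=[\![\tau]\!]\rho[x\mapsto a]$ when $\mathrm{val}_\rho(s)=a$.*
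- **(S)** *Let $[\![\sigma]\!]\rho=\bigcap_{i\in I}C_i$ with $I\ne\emptyset$. If $I$ has one element or $\alpha$ is strictly positive in $\tau$, then $[\![\tau[\alpha\mapsto\sigma]]\!]\rho=\bigcap_i[\![\tau]\!]\rho[\alpha\mapsto C_i]$.*

*Proof.* For (W), replace nothing and use the single environment $\rho$.

For (U), view the unified type as a variant of $\tau_j$. Take $\rho'=\rho$ and the single environment $\rho[x\mapsto a]$. Condition (a) is (2) in $\rho\delta$.

For (S), replace only $\alpha$, by $\sigma$. Take $\rho'=\rho$ and $\rho_i=\rho[\alpha\mapsto C_i]$. Condition (b) follows from (W). ∎

### 4.4 Unfolding Recursive Types

Fix $\alpha$ and $\tau$. Write $\mathsf{Rec}_s$ for $\mathsf{Rec}(s)(\alpha\Rightarrow\tau)$, and $\mu$ for $\forall n{:}\mathsf{Nat}.\,\mathsf{Rec}_n$ with $n$ fresh.

**Corollary 4.3.**

1. *If $\mathrm{val}_\rho(s)=\bar0$, then $[\![\mathsf{Rec}_s]\!]\rho=\mathsf{fold}([\![\mathrm{base}_\alpha\tau]\!]\rho)$.*
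2. *If $\mathrm{val}_\rho(s)=\overline{k+1}$ and $\mathrm{val}_\rho(s')=\bar k$, then $[\![\mathsf{Rec}_s]\!]\rho=\mathsf{fold}([\![\tau[\alpha\mapsto\mathsf{Rec}_{s'}]]\!]\rho)$.*
3. *If $\alpha$ is strictly positive in $\tau$, then $[\![\mu]\!]\rho=\mathsf{fold}([\![\tau[\alpha\mapsto\mu]]\!]\rho)$.*

*Proof.* Part 1 is the definition. Part 2 is (S) with the single set $R_k$.

For part 3, we have $[\![\mu]\!]\rho=\bigcap_{k\ge0}R_k$. By (S), the right-hand side is $\bigcap_{k\ge1}R_k$, so it suffices to show $R_1\subseteq R_0$. Passing to $\mathrm{base}_\alpha\tau$ replaces some components under $\Sigma$ and $+$ by $\top$, which can only make their tests easier. Hence

$$[\![\tau]\!]\rho[\alpha\mapsto R_0]\subseteq[\![\mathrm{base}_\alpha\tau]\!]\rho[\alpha\mapsto R_0]=[\![\mathrm{base}_\alpha\tau]\!]\rho,$$

where the equality is (W). ∎

## 5 Soundness of the Type-Checking Algorithm

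A context $\Theta;\Gamma$ lists type variables and typed term variables. An environment on these variables *satisfies* the context if $\rho(x)\in[\![\Gamma(x)]\!]\rho$ for every $x$ in $\Gamma$. The judgment $\Theta;\Gamma\models_{\mathsf{Red}}t:\tau$ of [9] says that $\mathrm{val}_\rho(t)\in[\![\tau]\!]\rho$ for every such $\rho$.

We write verification conditions as $\langle s\equiv s'\rangle$. As in [9], the solver is assumed to accept one only if, after erasure, $\mathrm{val}_\rho(s)=\mathrm{val}_\rho(s')$ whenever $\rho$ satisfies its context.

**Theorem 5.1 (Soundness).** *In System FR with the repairs of Section 2, if $\Theta;\Gamma\vdash t\Uparrow\tau$ or $\Theta;\Gamma\vdash t\Downarrow\tau$, then*

$$\Theta;\mathrm{erase}(\Gamma)\models_{\mathsf{Red}}\mathrm{erase}(t):\mathrm{erase}(\tau).$$

We read the rules with the following conventions. Judgments are well scoped, and variables introduced in premises are fresh. The definitions of $\mathrm{base}$ and strict positivity disregard annotations inside terms. The instantiation in *(Check Forall)* is $\mathsf{inst}(t,x)$. On numerals, $\mathsf{pred}$ computes the predecessor, and $\bar j<\bar k$ evaluates to $\mathsf{true}$ only if $j<k$.

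The rest of this section proves the theorem.

### 5.1 Erasing the Derivation

Erasure drops annotations. It sends $\mathsf{inst}(t,s)$ to the erasure of $t$, $\mathsf{refl}$ to $()$, and $\mathsf{unfold\_pos}$ to $\mathsf{unfold}$. It commutes with substitution, $\mathrm{base}$ and $\mathrm{unify}$. We may therefore erase the whole derivation and write both $\Uparrow$ and $\Downarrow$ as a colon. By induction on derivations, it suffices to show that each erased rule preserves $\models_{\mathsf{Red}}$.

We list the rules under their original names, omitting the prefix *Infer* and the ambient context. Fix $\rho$ satisfying that context. A premise with further hypotheses applies in any extension of $\rho$ that satisfies them, because (W) preserves the old hypotheses. We abbreviate a hypothesis $p:s\equiv s'$ to $s\equiv s'$. It is satisfied by $p\mapsto()$ whenever the two sides have the same value.

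### 5.2 Constructors, Equalities and Refinements

| Rule | Premises | Conclusion |
|---|---|---|
| Var | | $x:\Gamma(x)$ |
| True, False, Unit, Zero | | each constant has its base type |
| Succ | $t:\mathsf{Nat}$ | $\mathsf{succ}(t):\mathsf{Nat}$ |
| Left | $t:\tau_1$ | $\mathsf{left}(t):\tau_1+\tau_2$ |
| Right | $t:\tau_2$ | $\mathsf{right}(t):\tau_1+\tau_2$ |
| Pair | $t_1:\tau_1$; $\ t_2:\tau_2$ | $(t_1,t_2):\Sigma x{:}\tau_1.\tau_2$, with $x$ fresh |
| Size | $t:\tau$ | $\mathsf{size}(t):\mathsf{Nat}$ |
| Check Top 1 | $v$ is a value | $v:\top$ |
| Check Top 2, Check Reflexive | $t:\tau$ | $t:\top$ and $t:\tau$, respectively |
| Refl | $\langle s\equiv s'\rangle$ | $():s\equiv s'$ |
| Drop Refinement | $t:\{x{:}\tau\mid b\}$ | $t:\tau$ |
| Err | $\langle\mathsf{true}\equiv\mathsf{false}\rangle$ | $\mathsf{err}:\tau$ |
| Check Refinement | $t:\tau$; $\ x{:}\tau,\,x\equiv t\vdash\langle b\equiv\mathsf{true}\rangle$ | $t:\{x{:}\tau\mid b\}$ |
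| Check Recursive | $t:\mathsf{Rec}_{s'}$; $\ \langle s\equiv s'\rangle$ | $t:\mathsf{Rec}_s$ |

All but the last three follow directly from (1) and Figure 2. The premise of *Err* says that no $\rho$ satisfies the context. For *Check Refinement*, use the second premise in $\rho[x\mapsto\mathrm{val}_\rho(t)]$. *Check Recursive* holds because $[\![\mathsf{Rec}_s]\!]\rho$ depends on $s$ only through its value.

### 5.3 Branching

The eight inference and checking rules for *If*, *Match*, *Either Match* and *Let* have the form

$$\frac{s:\sigma\qquad x{:}\sigma_j,\ s\equiv P_j\vdash t_j:\tau_j\quad\text{for each hole }j}{E[t_1,t_2]:\tau}.$$

The scrutinee types are, in order, $\sigma=\mathsf{Bool}$, $\ \sigma=\sigma_2=\mathsf{Nat}$, $\ \sigma=\sigma_1+\sigma_2$, and $\sigma=\sigma_1$. For inference, $\tau=\mathrm{unify}(E,\tau_1,\tau_2)$, with $\tau_2=\tau_1$ for *Let*. For checking, every $\tau_j$ is $\tau$.

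The first premise gives $\mathrm{val}_\rho(s)=P_j[x\mapsto a]$ for some $j$ and some $a\in[\![\sigma_j]\!]\rho$. So $\rho[x\mapsto a]$ satisfies the hypotheses of branch $j$, and (2) yields

$$\mathrm{val}_\rho(E[t_1,t_2])=\mathrm{val}_{\rho[x\mapsto a]}(t_j)\in[\![\tau_j]\!]\rho[x\mapsto a]=[\![\tau]\!]\rho.$$

The last equality is (U) for inference and (W) for checking.

### 5.4 Quantifiers

| Rule | Premises | Conclusion |
|---|---|---|
| Lambda | $x{:}\sigma\vdash t:\tau$ | $\lambda x.t:\Pi x{:}\sigma.\tau$ |
| Type Abs | $\alpha\vdash t:\tau$ | $\Lambda t:\forall\alpha.\tau$ |
| Check Pi | $t:\top$; $\ x{:}\sigma\vdash t\,x:\tau$ | $t:\Pi x{:}\sigma.\tau$ |
| Check Forall | $x{:}\mathsf{Nat}\vdash t:\tau$ | $t:\forall x{:}\mathsf{Nat}.\tau$ |
| Check Type Abs | $\alpha\vdash t[\,]:\tau$ | $t:\forall\alpha.\tau$ |
| Check Sigma | $\pi_1t:\sigma$; $\ x{:}\sigma,\,x\equiv\pi_1t\vdash\pi_2t:\tau$ | $t:\Sigma x{:}\sigma.\tau$ |
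| App | $t:\Pi x{:}\sigma.\tau$; $\ s:\sigma$ | $t\,s:\mathsf{Let}\ x=s\ \mathsf{in}\ \tau$ |
| Forall Instantiation | $t:\forall x{:}\sigma.\tau$; $\ s:\sigma$ | $t:\mathsf{Let}\ x=s\ \mathsf{in}\ \tau$ |
| Type App | $t:\forall\alpha.\tau$ | $t[\,]:\tau[\alpha\mapsto\sigma]$ |
| Proj1, Proj2 | $t:\Sigma x{:}\sigma.\tau$ | $\pi_1t:\sigma$ and $\pi_2t:\mathsf{Let}\ x=\pi_1t\ \mathsf{in}\ \tau$, respectively |

In the first six rules, we first check that the term in the conclusion has a value $v$. Abstractions are values, and *Check Pi* has the premise $t:\top$. For *Check Forall* and *Check Type Abs*, use the premise at $x\mapsto\bar0$ or $\alpha\mapsto\emptyset$, together with (1). For *Check Sigma*, $\pi_1t$ has a value, so $t$ evaluates to a pair $(a,b)$. By (1), the premises, read in $\rho[x\mapsto a]$ or $\rho[\alpha\mapsto C]$, are now exactly the tests that Figure 2 prescribes for $v$.

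Each remaining rule selects one test that $\mathrm{val}_\rho(t)$ is known to pass. For *App* and *Forall Instantiation*, take $a=\mathrm{val}_\rho(s)$ and apply (U). For *Type App*, take $C=[\![\sigma]\!]\rho$ and apply (S). For the projections, take the two tests of $\Sigma$ and apply (U) to the second.

### 5.5 Folding and Unfolding

The two *Gen* rules require $\alpha$ to be strictly positive in $\tau$.

| Rule | Premises | Conclusion |
|---|---|---|
| Fold | $s:\mathsf{Nat}$; $\ s\equiv\mathsf{zero}\vdash t:\mathrm{base}_\alpha\tau$; $\ n{:}\mathsf{Nat},\,s\equiv\mathsf{succ}(n)\vdash t:\tau[\alpha\mapsto\mathsf{Rec}_n]$ | $\mathsf{fold}(t):\mathsf{Rec}_s$ |
| Fold Gen | $t:\tau[\alpha\mapsto\mu]$ | $\mathsf{fold}(t):\mu$ |
| Unfold | $t:\mathsf{Rec}_s$; $\ x{:}\mathrm{base}_\alpha\tau,\,t\equiv\mathsf{fold}(x),\,s\equiv\mathsf{zero}\vdash t':\sigma$; $\ x{:}\tau[\alpha\mapsto\mathsf{Rec}_{\mathsf{pred}(s)}],\,t\equiv\mathsf{fold}(x)\vdash t':\sigma$ | $(\mathsf{unfold}\ t\ \mathsf{in}\ x\Rightarrow t'):\sigma$ |
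| Unfold Positive | as *Unfold*, with the second premise replaced by $\langle(\bar0<s)\equiv\mathsf{true}\rangle$ | the same |
| Unfold Gen | $t:\mu$; $\ x{:}\tau[\alpha\mapsto\mu],\,t\equiv\mathsf{fold}(x)\vdash t':\sigma$ | the same |

These rules are the two inclusions of the equations in Corollary 4.3.

For *Fold*, let $\mathrm{val}_\rho(s)=\bar k$. If $k=0$, use the second premise and part 1. Otherwise use the third premise and part 2, both in $\rho[n\mapsto\overline{k-1}]$. *Fold Gen* follows from part 3.

In *Unfold* and *Unfold Positive*, the set $[\![\mathsf{Rec}_s]\!]\rho$ is nonempty, so $s$ evaluates to a numeral. In *Unfold Positive* this numeral is not zero. Part 1, or part 2 with $s'=\mathsf{pred}(s)$, gives $\mathrm{val}_\rho(t)=\mathsf{fold}(a)$, where $\rho[x\mapsto a]$ satisfies the hypotheses of a premise for $t'$. Part 3 gives the same for *Unfold Gen*. In all three cases we conclude by (2) and (W).

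### 5.6 Recursion

With $r(s)$ as in Section 3.2, the rule *Rec* is

$$\frac{s:\mathsf{Nat}\qquad t_0:\tau[n\mapsto\mathsf{zero}]\qquad n{:}\mathsf{Nat},\ y{:}\mathsf{Unit}\to\tau,\ y\equiv\lambda u.\,r(n)\vdash t_1:\tau[n\mapsto\mathsf{succ}(n)]}{r(s):\mathsf{Let}\ n=s\ \mathsf{in}\ \tau}.$$

By (1) and (U), it suffices to prove $\mathrm{val}_\rho(r(\bar k))\in[\![\tau]\!]\rho[n\mapsto\bar k]$ for all $k$. We use induction on $k$. The case $k=0$ is the second premise, by (3).

Assume the claim for $k$, and put $Y=\rho(\lambda u.\,r(\bar k))$. Since $\mathrm{val}(Y\,())=\mathrm{val}_\rho(r(\bar k))$, the environment $\rho'=\rho[n\mapsto\bar k,y\mapsto Y]$ satisfies the hypotheses of the third premise. By (1) and (3),

$$\mathrm{val}_\rho(r(\overline{k+1}))=\mathrm{val}_{\rho'}(t_1)\in[\![\tau]\!]\rho[n\mapsto\overline{k+1}].$$

The last rule is *Fix*. With $f=\mathsf{fix}(y\Rightarrow t)$ and $T$ as in Section 2.2, it reads

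$$\frac{n\notin\mathrm{fv}(t)\qquad n{:}\mathsf{Nat},\ y{:}T,\ y\equiv\lambda u.\,f\vdash t:\tau}{f:\forall n{:}\mathsf{Nat}.\,\tau}.$$

Put $Y=\rho(\lambda u.\,f)$. Because $n$ is not free in $t$, for every $k$ we have

$$\mathrm{val}(Y\,())=\mathrm{val}_\rho(f)=\mathrm{val}_{\rho[n\mapsto\bar k,\,y\mapsto Y]}(t).\tag{4}$$

We prove $\mathrm{val}_\rho(f)\in[\![\tau]\!]\rho[n\mapsto\bar k]$ by strong induction on $k$. By (3) and the first equality in (4), the claims for all $j<k$ give $Y\in[\![T]\!]\rho[n\mapsto\bar k]$. The premise then applies in $\rho[n\mapsto\bar k,y\mapsto Y]$, and the second equality gives the claim for $k$.

If the rule uses $T'$, membership of $Y$ requires in addition that $\mathrm{val}_\rho(f)$ be defined. This follows from (4) when $t$ is a value. The proof of Theorem 5.1 is complete. ∎

We used the added conditions on *Check Pi* and on the $T'$ form of *Fix* only to know that the term in the conclusion has a value. The theorem therefore extends to all derivations that apply these two displayed rules only to terms that have a value in every environment satisfying the context. This condition cannot be weakened, since the conclusion of either rule implies it.

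## 6 Related Work

The calculus, its model, and the strategy of validating each rule in that model are due to Hamza, Voirol and Kunčak [9]. Theirs is the only earlier proof of this theorem that we know. Voirol's thesis [12] treats a related system. The substitution lemma of [9, Section 4.1] is our (S) for one set. The distribution lemma of [9, Section 5.5] is (S) for the family defining a $\forall$ type. In contrast to that development, we need no ordering on terms, and the same induction that gives these two lemmas also justifies unification. Their Coq proof covers further types and rules and is machine-checked, while ours is not, so a comparison of line counts would overstate the gain.

Reducibility goes back to Tait [10], and candidates to Girard [8]. Timany et al. [11] give a general account of proving soundness by one semantic lemma per rule.

The closest recent work is that of Bovel, Kunčak and Odersky [4]. They interpret refinement types in an environment of values, as we do, and recursive types as intersections of approximations. Their calculus is different and their theorem concerns partial correctness, so it does not give the termination asserted here. Other refinement calculi have been justified by progress and preservation [3], by set-theoretic semantics [7], and by partial equivalence relations [6].

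The idea that strict positivity lets limits pass through a type is well established. Abel [2] develops it for sized types. Our guards and tests resemble the shapes and positions of containers [1], and exchanging tests with intersections is the familiar conjunctivity of weakest preconditions [5]. What we add is the transfer lemma as a common form of the facts that System FR needs, the resulting proof, and the counterexamples of Section 2.

## 7 Conclusion

We have proved soundness of the System FR type checker, after three necessary repairs, from determinism of evaluation and one lemma about types. The argument covers impredicative polymorphism, recursive types of any variance, and equalities between arbitrary untyped terms. The transfer lemma extends to any further type former described by guards and tests of the kind in Figure 2.

## A Proof of Lemma 4.1

We use induction on the size of $\tau$, for all variants and all families at once.

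If no variable varies, the hypotheses hold for each one-element subfamily, and the conclusions for these subfamilies give the conclusion for $I$. We may therefore assume:

$$I\text{ has one element, or some variable varies.}\tag{$*$}$$

**Variables.** The claim is (b) with $\delta$ empty.

**Types in Figure 2.** The types $\tau$ and $\tau'$ have the same outer constructor. Conditions (a)–(c) pass to their corresponding components. They remain true if we assign the variable bound by that constructor in the same way in all environments.

Fix a value $v$. By (a), its guard has the same truth value for $(\tau',\rho')$ and for every $(\tau,\rho_i)$. If the guard fails, $v$ belongs to neither side, since $I\neq\emptyset$. Suppose it holds.

If $\tau$ has a domain $\sigma_0$, then by (c) no variable of $\sigma_0$ varies. The induction hypothesis for one-element subfamilies gives $[\![\sigma_0']\!]\rho'=[\![\sigma_0]\!]\rho_i$ for every $i$. So in every row of the figure, $v$ faces corresponding lists of tests. Corresponding tests have the form

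$$w\in[\![\sigma']\!]\rho'\varepsilon\qquad\text{and}\qquad w\in[\![\sigma]\!]\rho_i\varepsilon,$$

where $\sigma$ is a component of $\tau$ and $\varepsilon$ assigns at most the bound variable. Neither $w$ nor $\varepsilon$ depends on $i$.

If $w$ is undefined, all these tests fail. Otherwise, by the induction hypothesis, the first holds exactly when the second holds for all $i$. Exchanging "for all tests" with "for all $i$" proves the claim.

**Recursive types.** Let $\tau=\mathsf{Rec}(s)(\beta\Rightarrow\sigma)$ and $\tau'=\mathsf{Rec}(s')(\beta\Rightarrow\sigma')$. By (a), all the indices evaluate alike. If they do not evaluate to a numeral, both sides are empty.

Otherwise, let $R_k'$ and $R_k^i$ be the sets of Section 4.2 for $(\tau',\rho')$ and $(\tau,\rho_i)$. We prove $R'_k=\bigcap_iR^i_k$ by an inner induction on $k$. Since $\mathsf{fold}$ is injective, it commutes with nonempty intersections.

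- *Base.* The type $\mathrm{base}_\beta\sigma'$ is a variant of $\mathrm{base}_\beta\sigma$. Indeed, the inserted types $\alpha'$ do not contain $\beta$, so $\mathrm{base}_\beta$ leaves them intact and replaces corresponding components by $\top$ on both sides. Discarding components preserves (a)–(c). The outer induction hypothesis gives $R_0'=\bigcap_iR_0^i$.

- *Step.* We apply the outer induction hypothesis to $\sigma$, with $\beta'=\beta$ and the environments $\rho'[\beta\mapsto R_k']$ and $\rho_i[\beta\mapsto R_k^i]$. Condition (a) is inherited, since evaluation ignores type variables. Conditions (b) and (c) are inherited for variables other than $\beta$. For $\beta$, condition (b) is the inner induction hypothesis.

  It remains to check (c) for $\beta$. If $I$ has one element, $\beta$ does not vary. Otherwise, by $(*)$, some variable varies in $\tau$. That variable occurs in $\sigma$ and is strictly positive in $\tau$, so $\beta$ is strictly positive in $\sigma$ by definition. Hence $R'_{k+1}=\bigcap_iR^i_{k+1}$. ∎
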